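# Gap stability and spectral flow for fermions with power-law interactions of any summable exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a gapped free fermion system in infinite volume keeps a unique, gapped ground state under weak many-body interactions $V$, provided that $\sup_x\sum_{X\ni x}|X|(1+\operatorname{diam}X)^p\|V(X)\|$ is finite for some $p>0$. The free coefficients may decay equally slowly. For two-site terms decaying as $|x-y|^{-\varpi}$ in dimension $\nu$, this covers all $\varpi>\nu$, which is the optimal range. The loss in the gap is linear in the coupling, with an explicit constant. If the weight $|X|$ can be replaced by $|X|^2$, the ground states are connected by the quasi-adiabatic spectral flow, and this flow is local at the same exponent $p$. A recent theorem of Teufel obtains the gap and the flow for $\varpi>2\nu$, under an exponential weight in $|X|$ and a partition hypothesis on the lattice.

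The proof has two ingredients: a Lieb–Robinson bound with stretched-exponential growth in time for every $p>0$, and a uniqueness theorem for the vacuum of operators that satisfy the canonical anticommutation relations approximately.

## 1 Introduction

One expects weak interactions to leave the gap of a free fermion insulator open whenever their strength per site is finite. For two-site terms decaying as $|x-y|^{-\varpi}$ on $\mathbb Z^\nu$, this is the range $\varpi>\nu$. One also expects the interacting ground state to be unique and to lie in the phase of the free one, in the sense of automorphic equivalence.

Teufel [T] recently proved gap stability together with automorphic equivalence, assuming only a bulk gap for the free system. His polynomial theorem [T, Theorem 3.3] requires

$$
\sup_x\sum_{X\ni x}e^{\kappa_0|X|}(1+\operatorname{diam}X)^p\,\|V(X)\|<\infty\qquad\text{for some }p>\nu,
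$$

and it requires partitions of the lattice into cells at all scales. For two-site terms the condition reads $\varpi>2\nu$. This threshold is sharp for the polynomial-in-time propagation bounds on which his proof rests [T, Remark 3.5].

We show that it is not the threshold for stability. We lower $p>\nu$ to $p>0$ and drop the partition hypothesis. We replace $e^{\kappa_0|X|}$ by $|X|$ for the gap and by $|X|^2$ for the flow. We also obtain uniqueness among all ground states on the whole coupling interval, and the gap bound

$$
g-4\sqrt r\,|\lambda|\,\sup_x\sum_{X\ni x}|X|\,\|V(X)\|.
$$

Here $g$ is the free gap, $\lambda$ is the coupling, and $r$ is the number of orbitals per site.

Section 2 fixes the setting. Section 3 states the results, outlines the proof, and discusses earlier work. Sections 4 and 5 prove the two main ingredients. Section 6 proves uniqueness and the gap, and Section 7 constructs the flow. Appendix A treats limits of inner dynamics.

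## 2 Setting

### 2.1 Algebraic and geometric preliminaries

Let $(\Gamma,d)$ be a finite or countable metric space in which every ball of radius $R$ has at most $C_\Gamma(1+R)^\nu$ points, where $\nu>0$ and $C_\Gamma\ge1$. The closed $R$-neighborhood of $X\subset\Gamma$ is $X^{(R)}$. We put $\widehat X=X\times\{1,\dots,2r\}$. The distance between two labels $u,v\in\widehat\Gamma$ is the distance between their sites $x_u,x_v$.

The CAR algebra $\mathcal A$ is generated by self-adjoint elements $\gamma_u$, $u\in\widehat\Gamma$, with $\{\gamma_u,\gamma_v\}=2\delta_{uv}$. The generators with $u\in\widehat X$ generate $\mathcal A_X$, and $\mathcal A_{\rm loc}$ is the union of the $\mathcal A_X$ over finite $X$. An element is *homogeneous* if it is even or odd. The bracket $[A,B]$ denotes the anticommutator if both entries are odd, and the commutator if one of them is even.

An *interaction* assigns an even self-adjoint $\Phi(X)\in\mathcal A_X$ to each nonempty finite $X$. Set

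$$
\|\Phi\|_{p;k}=\sup_x\sum_{X\ni x}|X|^k(1+\operatorname{diam}X)^p\|\Phi(X)\|,\qquad \delta_\Phi(A)=\sum_X[\Phi(X),A].
$$

If $\|\Phi\|_{0;1}<\infty$, the closure of $i\delta_\Phi|_{\mathcal A_{\rm loc}}$ generates a dynamics $\tau^\Phi$; see Appendix A.

A state $\omega$ is a *ground state* of $\Phi$ if $\omega(A^*\delta_\Phi(A))\ge0$ for all local $A$. Ground states exist, because weak\* limit points of finite-volume ground states have this property. In the GNS representation $(\pi,\mathcal H,\Omega)$ of a ground state, $\tau^\Phi_t$ is implemented by $e^{itK}$ with $K\ge0$ and $K\Omega=0$ [BR, Proposition 5.3.19]. We say that $\omega$ has *gap at least* $g'$ if $\ker K=\mathbb C\Omega$ and $\operatorname{spec}K\subset\{0\}\cup[g',\infty)$.

For matrices indexed by labels, define

$$
\|G\|_{[p]}=\max\Big\{\sup_u\sum_v(1+d(u,v))^p|G_{uv}|,\ \sup_v\sum_u(1+d(u,v))^p|G_{uv}|\Big\}.
$$

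These norms are submultiplicative, and $\|G\|_{[0]}$ bounds the operator norm on $\ell^1$, $\ell^2$ and $\ell^\infty$. Inequalities between vectors or matrices indexed by labels are meant entrywise.

### 2.2 Free fermion systems and filters

Fix $p>0$ and $g>0$. Let $h$ be an operator on $\ell^2(\widehat\Gamma)$ with

$$
h=h^*=-\bar h,\qquad \operatorname{spec}h\cap(-g,g)=\varnothing,\qquad C_h:=\|h\|_{[p]}<\infty. \tag{2.1}
$$

As in [T], the free interaction is $\Phi_h(X)=\frac14\sum_{\{x_u,x_v\}=X}h_{uv}\gamma_u\gamma_v$. It may contain pairing terms. It satisfies $\|\Phi_h\|_{p;k}\le2^krC_h$ and

$$
\delta_{\Phi_h}(\gamma_u)=-\sum_vh_{uv}\gamma_v,\qquad \tau_t^{\Phi_h}(\gamma_u)=\sum_v(e^{-ith})_{uv}\gamma_v. \tag{2.2}
$$

For a nonzero interaction $V$, we write $\Phi_\lambda=\Phi_h+\lambda V$ and $\tau^\lambda=\tau^{\Phi_\lambda}$. We use the exponents

$$
\vartheta=\frac{\nu}{\nu+p},\qquad \sigma=\log_2(1+\vartheta)<1,\qquad \theta=\frac{1+\sigma}2\in(\sigma,1).
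$$

Our Fourier convention is $\hat f(E)=\int f(t)e^{-itE}\,dt$. Compactly supported Gevrey cutoffs provide two functions $f$ and $W$, both bounded by $Ce^{-c|t|^\theta}$, with the following properties [R, Chapter 1], [T, Section 5.2].

- $0\le\hat f\le1$, $\hat f=1$ on $[g,C_h]$, and $\operatorname{supp}\hat f\subset[3g/4,2C_h]$.
- $W$ is real and odd, and $\hat W(E)=i/E$ for $|E|\ge g/2$.

We choose them for $g=1$ and obtain the general case by scaling.

## 3 Main results

### 3.1 Gap stability and spectral flow

**Theorem 3.1.** *Let $p>0$ and assume (2.1). There is a constant $C_*\ge16\sqrt r$, depending only on $p,\nu,C_\Gamma,r,C_h/g$, with the following property. If $\|V\|_{p;1}<\infty$ and*

$$
\lambda\in I_*:=\{\lambda\in\mathbb R:\ |\lambda|\,\|V\|_{p;1}\le g/C_*\},
$$

*then $\Phi_\lambda$ has exactly one ground state $\omega_\lambda$. This state is pure and has gap at least*

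$$
g-4\sqrt r\,|\lambda|\,\|V\|_{0;1}\ \ge\ 3g/4 .
$$

**Theorem 3.2.** *Assume the hypotheses of Theorem 3.1.*

*(a) For local $A$ and $\lambda\in I_*$, the series*

$$
\mathcal L_\lambda(A)=\sum_X\Big[\int W(t)\,\tau^\lambda_t(V(X))\,dt,\ A\Big]
$$

*converges absolutely. The function $\lambda\mapsto\omega_\lambda(A)$ is $C^1$, with derivative $i\omega_\lambda(\mathcal L_\lambda(A))$.*

*(b) Suppose in addition that $\|V\|_{p;2}<\infty$. Then there is a strongly continuous cocycle $(\beta_{\lambda,\lambda'})_{\lambda,\lambda'\in I_*}$ of parity-preserving automorphisms such that*

$$
\omega_\lambda=\omega_0\circ\beta_{0,\lambda},\qquad \partial_{\lambda'}\beta_{\lambda,\lambda'}(A)=i\beta_{\lambda,\lambda'}(\mathcal L_{\lambda'}(A))\quad(A\in\mathcal A_{\rm loc}).
$$

*For finite $X$, $A\in\mathcal A_X$ and $R\ge0$,*

$$
\inf_{B\in\mathcal A_{X^{(R)}}}\|\beta_{\lambda,\lambda'}(A)-B\|\le 2r|X|\,\|A\|\,\big(e^{C|\lambda-\lambda'|\|V\|_{p;2}/g}-1\big)(1+R)^{-p}. \tag{3.1}
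$$

*The constant $C$ depends on the same data as $C_*$.*

Both interaction norms used in [T, Theorems 3.1 and 3.3] dominate $\|\cdot\|_{p;2}$ up to a constant. Our results therefore apply to every model covered by either of those theorems.

**Remark 3.3 (The optimal range of power laws).** Suppose that $V$ consists of bounded onsite terms and two-site terms, and that $\|V(\{x,y\})\|$ and the entries of $h$ are $O((1+d(x,y))^{-\varpi})$. If $\varpi>\nu$, both theorems apply with any $0<p<\varpi-\nu$.

For $\varpi\le\nu$ stability fails. On the cube $\{1,\dots,n\}^\nu$, consider

$$
\sum_xn_x-\lambda\sum_{\{x,y\}}(1+|x-y|)^{-\varpi}n_xn_y ,
$$

where $n_x$ is the occupation number. All occupation states are eigenstates. The empty state has energy zero, and the filled state has energy at most $n^\nu(1-c\lambda\log n)$. Hence the ground state is degenerate at some $\lambda\le1/(c\log n)$.

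**Remark 3.4 (What is not proved).** We do not settle the endpoint $p=0$, and we do not know whether Theorem 3.2(b) holds with the weight $|X|$. Our generator $\mathcal L_\lambda$ is given by the same formula as in [T]. Under its stronger hypotheses, [T] also regroups this generator into strictly local terms with finite interaction norms and proves $C^\infty$ dependence on $\lambda$. We do not extend these two refinements. Nor do we treat the interacting product-state references of [T, Theorem 3.9].

### 3.2 A propagation bound for all summable power laws

**Theorem 3.5.** *Let $p>0$ and $\|\Phi\|_{p;1}<\infty$. There is $C$, depending only on $p,\nu,C_\Gamma,r$, such that for finite $X$, $A\in\mathcal A_X$, $R\ge0$ and $t\in\mathbb R$,*

$$
\inf_{B\in\mathcal A_{X^{(R)}}}\|\tau^\Phi_t(A)-B\|\le2r|X|\,\|A\|\,\exp\!\big(C(1+\|\Phi\|_{p;1}|t|)^\sigma\big)\,(1+R)^{-p}.
$$

Thus a signal needs a time of order at least $(\log R)^{1/\sigma}$ to travel a distance $R$. What matters below is that $\sigma<1$. A nonzero filter whose Fourier transform vanishes on an interval cannot decay exponentially, but it can decay as $e^{-c|t|^\theta}$ with $\theta>\sigma$.

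### 3.3 Proof strategy

**1. Truncate the influence matrix.** We bound the dependence of $\tau_t(A)$ on each generator by a matrix applied to the corresponding dependencies of $A$. Since automorphisms are isometric, the entries of this matrix can be cut off at one. Volume growth then improves the squaring of the matrix norm under $t\mapsto2t$ to the power $1+\vartheta<2$.

**2. Construct exact annihilation operators.** The operators $\int f(t)\tau^\lambda_t(\gamma_u)\,dt$ lower the energy by at least $3g/4$. They therefore annihilate all low-energy vectors, without any assumption on the interacting gap. By Step 1, after stacking with an auxiliary free system, they satisfy the CAR up to small errors that are summable over the sites.

**3. Eliminate the modes one at a time.** We compress to the approximate kernel of one annihilation operator. In a finite system this halves the dimension. The anticommutators of the remaining operators change only at second order, as in Gaussian elimination for a diagonally dominant matrix. The errors thus stay small until a single state remains.

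**4. Construct the flow.** A second-order version of Step 1 provides an influence matrix for the quasi-adiabatic flow.

### 3.4 Discussion of related literature

**Stability of free fermion systems.** Hastings [H] and Koma [K] treat exponentially decaying interactions in finite volume. We use Hastings' device of stacking $h$ with $-h$.

De Roeck and Salmhofer [DRS, Theorems 2–3] need only a summable free covariance and summable interaction kernels, with a weight that is exponential in the degree. For finite-body interactions and uniformly gapped finite systems, their expansion thus already gives a gap for summable decay. Theorem 3.1 removes the exponential weight, needs only a bulk gap, and proves uniqueness in infinite volume. No spectral flow is constructed in [DRS].

According to [T, Remark 3.6], a companion paper proves uniqueness under the hypotheses of [T], on a possibly smaller coupling interval. Summable perturbations of Ising phases and of quantum codes are treated in [LL] and [YL].

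**Long-range propagation.** Hastings and Koma [HK] obtain exponential growth in time for $\varpi>\nu$. Algebraic light cones are known for $\varpi>2\nu$; see, for example, [FGCG, MKN]. For $\nu<\varpi<2\nu$, the protocols of Tran et al. [Tr] transfer states in polylogarithmic time, so polynomial growth is impossible there. We know of no earlier subexponential upper bound in this range, and we do not claim that $\sigma$ is optimal.

Our recursion parallels the squaring argument in Sun's Wiener lemma [S], which [T, Appendix A.4] applies to the one-particle operator. It also parallels distance estimates in long-range percolation [Bi].

**Spectral flow and local stability.** The flow is that of Hastings and Wen [HW] and of Bachmann, Michalakis, Nachtergaele and Sims [BMNS]. We cut off the perturbation in a fixed GNS representation, following [NSY, T]. The papers [TW, WH] prove locality results for long-range systems along paths that are assumed to be gapped. The paper [CMS] proves local stability of ground states without asserting a perturbed gap.

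**Oscillation seminorms and filtered operators.** Sums of single-site oscillations are a classical tool for particle systems [L]. Quantum versions appear in [MZ, BDPP]. Energy-lowering filtered operators serve as jump operators in [DCL]. Zhan et al. [Z] combine both ideas to prove rapid dissipative ground-state preparation for weakly interacting systems. Our elimination argument takes the place of the dissipative evolution and needs only first-order commutator bounds. Bounds on multi-commutators, related to those in Section 7.1, are studied in [BP].

## 4 Influence matrices and the propagation bound

### 4.1 Oscillations

Let $\rho_u$ be the automorphism that changes the sign of $\gamma_u$ and fixes all other generators. Put

$$
\partial_u=\tfrac12(\mathrm{id}-\rho_u),\qquad \mathbb E_S=\prod_{u\in S}\tfrac12(\mathrm{id}+\rho_u),\qquad D_u(A)=\|\partial_uA\|,\qquad D_S(A)=\sum_{u\in S}D_u(A).
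$$

The map $\mathbb E_S$ deletes every monomial containing a generator from $S$. For infinite $S$ it is defined as a pointwise limit. All these maps are commuting, parity-preserving contractions. For homogeneous $A$ we have $[\gamma_u,A]=2\gamma_u\partial_uA$. We write $D(A)=(D_u(A))_u$ and $|||A|||=\sum_uD_u(A)$.

Enumerate $S$, and let $S_{<u}$ be the set of predecessors of $u$. Telescoping gives

$$
A-\mathbb E_SA=\sum_{u\in S}\mathbb E_{S_{<u}}\partial_uA,\qquad \|A-\mathbb E_SA\|\le D_S(A). \tag{4.1}
$$

Let $Y\in\mathcal A_X$. If $Y$ is even, or if $Y$ and $A$ are both homogeneous, then $[Y,\mathbb E_{\widehat X}A]=0$. Hence

$$
\|[Y,A]\|\le2\|Y\|\,D_{\widehat X}(A). \tag{4.2}
$$

For even $H$ we also have the Leibniz rule

$$
\partial_u[H,A]=[H,\partial_uA]+[\partial_uH,\rho_uA]. \tag{4.3}
$$

A nonnegative matrix $G$ with $\|G\|_{[0]}<\infty$ is an *influence matrix* for an automorphism $\alpha$ if

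$$
D(\alpha(A))\le G\,D(A)\qquad\text{for all }A\in\mathcal A.
$$

Influence matrices multiply under composition. For an interaction $\Phi$, define

$$
J^\Phi_{uv}=2\sum_{X:\ u,v\in\widehat X}\|\Phi(X)\|,\qquad\text{so that}\quad\|J^\Phi\|_{[q]}\le4r\|\Phi\|_{q;1}\quad(q\ge0).
$$

By Appendix A, $e^{|t|J^\Phi}$ is an influence matrix for $\tau^\Phi_t$.

### 4.2 Truncation and time doubling

**Lemma 4.1.** *If $G$ is an influence matrix for $\alpha$, then so is $\overline G$, where $\overline G_{uv}=\min\{G_{uv},1\}$.*

*Proof.* Fix $u$, and let $S=\{v:G_{uv}>1\}$. We have $D_v(\mathbb E_SA)=0$ for $v\in S$, and $D_v(\mathbb E_SA)\le D_v(A)$ for all $v$. By (4.1),

$$
D_u(\alpha(A))\le D_u(\alpha(\mathbb E_SA))+\|A-\mathbb E_SA\|\le\sum_{v\notin S}G_{uv}D_v(A)+\sum_{v\in S}D_v(A).\qquad\square
$$

Let $J\ge0$ be a symmetric matrix with $\|J\|_{[p]}\le\kappa$, where $\kappa>0$. Define symmetric matrices $G_t=G_{-t}$ recursively by

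$$
G_t=e^{|t|J}\quad(\kappa|t|\le1),\qquad G_t=\big(\overline G_{t/2}\big)^2\quad(\kappa|t|>1). \tag{4.4}
$$

**Proposition 4.2.** *If $J^\Phi\le J$, then $G_t$ is an influence matrix for $\tau^\Phi_t$. Moreover,*

$$
\|G_t\|_{[p]}\le\exp\big(C(1+\kappa|t|)^\sigma\big), \tag{4.5}
$$

*with $C$ depending only on $p,\nu,C_\Gamma,r$.*

*Proof.* The first claim follows from Lemma 4.1 and the group law.

Suppose that $\|G\|_{[p]}\le x$ with $x\ge1$. Split each row and column of $\overline G$ at the distance $R$ defined by $(1+R)^{\nu+p}=x$. This gives

$$
\|\overline G\|_{[0]}\le2rC_\Gamma(1+R)^\nu+x(1+R)^{-p}=(2rC_\Gamma+1)\,x^\vartheta .
$$

Since $(1+d(u,w))^p\le2^p(1+d(u,v))^p+2^p(1+d(v,w))^p$, we obtain

$$
\|\overline G^{\,2}\|_{[p]}\le2^{p+1}\|\overline G\|_{[0]}\|\overline G\|_{[p]}\le C_1x^{1+\vartheta},\qquad C_1=2^{p+1}(2rC_\Gamma+1).
$$

Define $x_0=e$ and $x_{k+1}=C_1x_k^{1+\vartheta}$. By induction, $\|G_t\|_{[p]}\le x_k$ whenever $\kappa|t|\le2^k$. Solving the recursion gives

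$$
\log x_k\le(1+\vartheta^{-1}\log C_1)(1+\vartheta)^k=(1+\vartheta^{-1}\log C_1)\,2^{k\sigma}. \tag{4.6}
$$

Taking the least admissible $k\ge0$ proves (4.5). $\square$

*Proof of Theorem 3.5.* Let $G$ be an influence matrix for $\alpha$, let $A\in\mathcal A_X$, and let $S$ be the set of labels outside $X^{(R)}$. Then $\mathbb E_S\alpha(A)\in\mathcal A_{X^{(R)}}$, and (4.1) gives

$$
\|\alpha(A)-\mathbb E_S\alpha(A)\|\le\|A\|\sum_{v\in\widehat X}\sum_{u\in S}G_{uv}\le2r|X|\,\|A\|\,\|G\|_{[p]}(1+R)^{-p}. \tag{4.7}
$$

Now apply Proposition 4.2 with $J=J^\Phi$. $\square$

Only off-diagonal entries enter (4.7), so $G$ may be replaced there by $G-\mathbf 1$.

## 5 Approximate anticommutation relations and their vacuum

This section uses no geometry. Let $c_1,c_2,\dots$ be finitely or countably many annihilation operators that satisfy the CAR and generate a $C^*$-algebra $\mathcal B$. For homogeneous $A$, put

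$$
\Delta_k(A)=\max\{\|[c_k,A]\|,\|[c_k^*,A]\|\}.
$$

**Proposition 5.1.** *Let $M_j\in\mathcal B$ be odd elements such that*

$$
\|[M_j,A]\|\le\sum_km_{jk}\,\Delta_k(A)\qquad\text{for all homogeneous }A\in\mathcal B, \tag{5.1}
$$

*where $m\ge0$ has all row and column sums at most $1/4000$. Put $L_j=c_j+M_j$. Then at most one state satisfies $\omega(L_j^*L_j)=0$ for all $j$. In the GNS representation of such a state, every vector $\xi$ satisfies*

$$
\|\xi\|^2-|\langle\Omega,\xi\rangle|^2\le2\sum_j\|\pi(L_j)\xi\|^2. \tag{5.2}
$$

### 5.1 One compression

Put $\varepsilon_0=10^{-3}$.

**Lemma 5.2.** *Let $L$ be an odd element of a graded unital $C^*$-algebra with $\|\{L,L^*\}-1\|\le\varepsilon_0$ and $\|\{L,L\}\|\le\varepsilon_0$. Then*

$$
\operatorname{spec}(L^*L)\subset[0,0.01]\cup[0.99,1.01].
$$

*Let $P$ be the spectral projection for the first interval, and put $\nabla(A)=\max\{\|[L,A]\|,\|[L^*,A]\|\}$. For homogeneous $A$ and $B$, the following hold.*

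*(a) $\|[P,A]\|\le3\nabla(A)$.*

*(b) $\big\|[PAP,PBP]-P[A,B]P\big\|\le18\,\nabla(A)\nabla(B)$.*

*(c) If the algebra consists of all $N\times N$ matrices, then $1\le\operatorname{rank}P\le N/2$. If in addition $A=A^*$, then $\|A\|\le\|PAP\|+6\nabla(A)$.*

*Proof.* Put $n=L^*L$ and $Q=1-P$. We have $\|L\|^2\le1+\varepsilon_0$ and

$$
n^2-n=L^*(\{L,L^*\}-1)L-(L^*)^2L^2 .
$$

Thus $\|n^2-n\|\le2\varepsilon_0$, which gives the statement on the spectrum.

(a) Since $[n,A]=L^*[L,A]\pm[L^*,A]L$, we have $\|[n,A]\|\le2.01\nabla(A)$. The operator $Z=PAQ$ satisfies

$$
nZ-Zn=P[n,A]Q,\qquad\|nZ\|\le0.01\|Z\|,\qquad\|Zn\|\ge0.99\|Z\|.
$$

Hence $\|PAQ\|\le3\nabla(A)$, and the same holds for $QAP$. The norm of $[P,A]$ is the larger of these two norms.

(b) Use $PAPBP=PABP-(PAQ)(QBP)$, the same identity with $A$ and $B$ exchanged, and (a).

(c) For a unit vector $\xi\in\operatorname{ran}P$, we have $\langle\xi,LL^*\xi\rangle\ge1-\varepsilon_0-0.01>\frac12$. The matrices $LL^*$ and $L^*L$ have the same eigenvalues with multiplicity. The min–max principle therefore gives $\operatorname{rank}Q\ge\operatorname{rank}P$.

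For any unit vector $\xi$, we have $\|L\xi\|^2\ge0.99\|Q\xi\|^2$ and $0.99\|QL\xi\|^2\le\|L^2\xi\|^2$. It follows that

$$
\|P\xi\|^2+\|PL\xi\|^2\ge0.98 .
$$

So $\|Z\xi\|\ge0.7$ for $Z=P$ or for $Z=PL$. In particular, $P\ne0$.

Now let $A\xi=\mu\xi$ with $|\mu|=\|A\|$. Then $PAP\,Z\xi=\pm\mu Z\xi+P[A,Z]\xi$, and $\|[A,Z]\|\le4.01\nabla(A)$ by (a). Taking norms and dividing by $\|Z\xi\|$ proves the claim. $\square$

### 5.2 Proof of Proposition 5.1

**Step 1: Initial errors.** Let $\mathcal B_n$ be the matrix algebra generated by $c_1,\dots,c_n$, and let $\mathbb F_n$ be the tracial conditional expectation onto it. We treat the family $(L_j)$ in $\mathcal B$ together with the truncated families

$$
L_j^{[n]}=c_j+\mathbb F_nM_j\in\mathcal B_n,\qquad j\le n.
$$

For $A\in\mathcal B_n$ we have $[\mathbb F_nM_j,A]=\mathbb F_n[M_j,A]$. Hence the truncated families satisfy (5.1) in $\mathcal B_n$ with the same coefficients. Since $\Delta_k(A^*)=\Delta_k(A)$, the bound (5.1) also holds for $M_j^*$.

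Taking $A=c_k$ and $A=c_k^*$ in (5.1) gives $\Delta_k(M_j)\le m_{jk}$. For each family we therefore have

$$
\max\big\{\|\{L_i,L_j^*\}-\delta_{ij}\|,\ \|\{L_i,L_j\}\|\big\}\le\varepsilon^{(0)}_{ij}:=(m+m^{\mathsf T}+mm^{\mathsf T})_{ij}. \tag{5.3}
$$

The matrix $\varepsilon^{(0)}$ is symmetric, and its row sums are at most $\varepsilon_0$.

**Step 2: Elimination.** Define symmetric matrices and a strictly lower triangular matrix $s$ by

$$
s_{ik}=\varepsilon^{(k-1)}_{ik}\quad(i>k),\qquad \varepsilon^{(k)}_{ij}=\varepsilon^{(k-1)}_{ij}+18\,s_{ik}s_{jk}\quad(i,j>k).
$$

Let $\Sigma_i^{(k)}=\sum_{j>k}\varepsilon^{(k)}_{ij}$ for $i>k$. By induction on $k$, these sums are at most $\varepsilon_0$, because

$$
\Sigma^{(k)}_i\le\Sigma^{(k-1)}_i-s_{ik}+18\,s_{ik}\Sigma_k^{(k-1)}\le\Sigma_i^{(k-1)}-\tfrac12s_{ik}.
$$

Telescoping this inequality gives $\sum_ks_{ik}\le2\varepsilon_0$. By symmetry, $\sum_is_{ik}\le\Sigma_k^{(k-1)}\le\varepsilon_0$. Thus $s$ has norm at most $2\varepsilon_0$ on $\ell^1$ and on $\ell^2$.

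Put $P_0=1$. Given $P_{k-1}$, apply Lemma 5.2 to $P_{k-1}L_kP_{k-1}$ in the algebra $P_{k-1}\mathcal BP_{k-1}$. Denote the resulting even projection by $P_k\le P_{k-1}$, and the corresponding seminorm by $\nabla_k$.

By Lemma 5.2(b) and induction, the operators $P_kL_iP_k$, $i>k$, satisfy (5.3) with unit $P_k$ and errors $\varepsilon^{(k)}$. In particular, the lemma applies at every step, and

$$
\nabla_k(P_{k-1}L_iP_{k-1})\le s_{ik}\qquad(i>k). \tag{5.4}
$$

The truncated families give projections $P_k^{[n]}$, $k\le n$, with the same bounds.

There is a fixed continuous function $\varphi$ such that $P_k=P_{k-1}\varphi(P_{k-1}L_k^*P_{k-1}L_kP_{k-1})$. Induction on $k$ therefore shows that $P_k^{[n]}\to P_k$ in norm as $n\to\infty$.

**Step 3: The weight removed by the projections.** Let $\xi$ be a vector in any representation of $\mathcal B$, and put $q_k=\|(P_{k-1}-P_k)\xi\|$. Lemma 5.2(a) and (5.4) give

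$$
\|P_kL_iP_k\xi\|\le\|P_{k-1}L_iP_{k-1}\xi\|+3s_{ik}q_k\qquad(i>k).
$$

By the definition of $P_i$,

$$
0.99\,q_i\le\|P_{i-1}L_iP_{i-1}\xi\|\le\|L_i\xi\|+3\sum_{k<i}s_{ik}q_k .
$$

The sequence $q$ belongs to $\ell^2$, so we may absorb the last term. We obtain, for every $k$,

$$
\|\xi\|^2-\|P_k\xi\|^2\le\sum_iq_i^2\le2\sum_i\|L_i\xi\|^2. \tag{5.5}
$$

**Step 4: Observables become scalars.** Let $A\in\mathcal B_{n_0}$ be homogeneous and self-adjoint. Define

$$
a^0_j=\Delta_j(A)+\sum_km_{jk}\Delta_k(A),\qquad a=\sum_{l\ge0}(18s)^la^0 .
$$

Both sequences belong to $\ell^1$, and neither depends on $n$.

Consider a truncated family with $n\ge n_0$, and omit the superscript $[n]$. Lemma 5.2(b) and induction on $k$ show that, for $i>k$, the brackets of $P_kAP_k$ with $P_kL_iP_k$ and with its adjoint have norm at most $a_i^0+18\sum_{j\le k}s_{ij}a_j$. Hence

$$
\nabla_j(P_{j-1}AP_{j-1})\le a_j .
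$$

Since $\mathcal B_n$ consists of the $2^n\times2^n$ matrices, Lemma 5.2(c) shows that $P_n$ has rank one. Thus $P_nAP_n=z_nP_n$ with $z_n$ real and $|z_n|\le\|A\|$. If $A$ is odd, then $z_n=0$, because $P_n$ is even. In either case $A-z_n$ is homogeneous and self-adjoint, and its compressions have the same brackets as those of $A$.

Applying Lemma 5.2(c) at the steps $k+1,\dots,n$ gives

$$
\big\|P_k^{[n]}(A-z_n)P_k^{[n]}\big\|\le6\sum_{j>k}a_j .
$$

Choose a subsequence along which $z_n$ converges to some $z(A)$. For the original family we obtain

$$
\|P_k(A-z(A))P_k\|\le6\sum_{j>k}a_j\ \longrightarrow\ 0\qquad(k\to\infty). \tag{5.6}
$$

If there are finitely many modes, take $n$ and $k$ equal to their number instead of passing to limits.

**Step 5: Conclusion.** Suppose that $\omega(L_j^*L_j)=0$ for all $j$. By (5.5), $\pi(P_k)\Omega=\Omega$ for all $k$. Then (5.6) gives $\omega(A)=z(A)$. The elements $A$ of Step 4 span a dense subspace, so $\omega$ is unique.

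Let $P_\infty$ be the strong limit of the decreasing projections $\pi(P_k)$. By (5.6), $P_\infty\pi(A)\Omega=\omega(A)\Omega$. Since $\Omega$ is cyclic, $P_\infty=|\Omega\rangle\langle\Omega|$. Letting $k\to\infty$ in (5.5) proves (5.2). $\square$

## 6 Filtered annihilation operators and the gap

We prove Theorem 3.1. By rescaling $h$ and $V$, we assume from now on that $g=1$. Constants $C$ depend only on $p,\nu,C_\Gamma,r,C_h$.

### 6.1 The stacked system

Let $\mathcal B$ be generated by the $\gamma_u$ and by a second, anticommuting family $\gamma'_u$, $u\in\widehat\Gamma$. This is a CAR algebra over $\Gamma$ with $2r$ orbitals, so Section 4 applies to it. The interaction $\Phi_\lambda$ generates a dynamics on $\mathcal B$ that extends $\tau^\lambda$. In Sections 6.1 and 6.2, the matrices $J^\Phi$ and $G_t$ and the vector $D(A)$ are indexed by the labels of both families.

Use (4.4) with

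$$
J=J^{\Phi_h}+J^V/\|V\|_{p;1},\qquad\kappa=8r(2rC_h+1). \tag{6.1}
$$

Then $G_t$ is an influence matrix for $\tau^\lambda_t$ whenever $|\lambda|\|V\|_{p;1}\le1$. By (2.2),

$$
|(e^{-ith})_{uv}|=D_v(\tau^0_t(\gamma_u))\le(G_t)_{uv}. \tag{6.2}
$$

Let $P_\pm$ be the positive and negative spectral projections of $h$. They are complex conjugates of each other, and

$$
P_+=\hat f(h)=\int f(t)e^{-ith}\,dt .
$$

Since $\theta>\sigma$, (4.5) and (6.2) give $\|P_\pm\|_{[0]}\le C$. Define

$$
b_u=\sum_v(P_+)_{uv}\gamma_v,\qquad b'_u=\sum_v(P_-)_{uv}\gamma'_v,\qquad c_u=\frac{b_u+b'_u}{\sqrt2}.
$$

We have $\{b_u,b_v^*\}=2(P_+)_{uv}$, $\{b'_u,b_v'^*\}=2(P_-)_{uv}$, and $\{b_u,b_v\}=\{b'_u,b'_v\}=0$. Hence the $c_u$ satisfy the CAR. They generate $\mathcal B$, because

$$
b=\sqrt2P_+c,\qquad b'=\sqrt2P_-c,\qquad\gamma_u=b_u+b_u^*,\qquad\gamma_u'=b'_u+b_u'^* .
$$

These identities also show that, for homogeneous $A$ and for $w$ the label of either $\gamma_u$ or $\gamma'_u$,

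$$
D_w(A)\le\sqrt2\sum_v|(P_+)_{uv}|\,\Delta_v(A). \tag{6.3}
$$

### 6.2 The interacting annihilation operators

Define

$$
\ell_u=\int f(t)\,\tau^\lambda_t(\gamma_u)\,dt\in\mathcal A,\qquad L_u=\frac{\ell_u+b'_u}{\sqrt2}=c_u+M_u,\qquad M_u=\frac{\ell_u-b_u}{\sqrt2}.
$$

For $\lambda=0$ we have $\ell_u=b_u$.

**Lemma 6.1.** *There is $C_*\ge16\sqrt r$ such that the $M_u$ satisfy the hypothesis of Proposition 5.1 for all $\lambda\in I_*$.*

*Proof.* Put

$$
B_v=\delta_V(\gamma_v)=\sum_{X\ni x_v}[V(X),\gamma_v].
$$

The term indexed by $X$ is an odd element of $\mathcal A_X$ of norm at most $2\|V(X)\|$. By (4.2), for homogeneous $A\in\mathcal B$,

$$
\|[\tau^\lambda_s(B_v),A]\|=\|[B_v,\tau^\lambda_{-s}(A)]\|\le2\,(J^VG_sD(A))_v .
$$

The Duhamel formula (A.2) gives

$$
\ell_u-b_u=i\lambda\int dt\,f(t)\int_0^tds\,\sum_v(e^{-i(t-s)h})_{uv}\,\tau^\lambda_s(B_v).
$$

Together with (6.2), this yields $\|[\ell_u-b_u,A]\|\le(\mu D(A))_u$, where

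$$
\mu=2|\lambda|\int dt\,|f(t)|\int_0^{|t|}ds\;G_{|t|-s}\,J^V\,G_s .
$$

By (4.5) and $\theta>\sigma$, we have $\|\mu\|_{[0]}\le C|\lambda|\|V\|_{0;1}$. Inserting (6.3) gives (5.1) with a matrix whose row and column sums are at most $C|\lambda|\|V\|_{0;1}$. It remains to choose $C_*$ large. $\square$

### 6.3 Proof of Theorem 3.1

**Uniqueness and purity.** Restrict the vacuum state of the $c_u$ to the algebra generated by the $\gamma'_u$. Let $(\pi',\mathcal H',\Omega')$ be the GNS triple of this even state, and let $\Pi'$ be the parity operator with $\Pi'\Omega'=\Omega'$. Then $\pi'(b'_u)\Omega'=0$.

Let $\omega$ be any state on $\mathcal A$ with $\omega(\ell_u^*\ell_u)=0$ for all $u$, and let $(\pi,\mathcal H,\Omega)$ be its GNS triple. The assignments

$$
\gamma_u\mapsto\pi(\gamma_u)\otimes\Pi',\qquad\gamma_u'\mapsto1\otimes\pi'(\gamma'_u)
$$

define a representation of $\mathcal B$ with cyclic vector $\Omega\otimes\Omega'$. The corresponding vector state restricts to $\omega$ on $\mathcal A$. In this representation,

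$$
L_u(\xi\otimes\Omega')=2^{-1/2}\,\pi(\ell_u)\xi\otimes\Omega'.
$$

Proposition 5.1 now shows that there is at most one such $\omega$, and that

$$
\|\xi\|^2-|\langle\Omega,\xi\rangle|^2\le\sum_u\|\pi(\ell_u)\xi\|^2\qquad(\xi\in\mathcal H). \tag{6.4}
$$

Such a state is pure, because every state in a convex decomposition of it also vanishes on all $\ell_u^*\ell_u$.

Now let $\omega$ be a ground state of $\Phi_\lambda$, with GNS Hamiltonian $K$. Since $\operatorname{supp}\hat f\subset[3/4,\infty)$, the operator $\pi(\ell_u)$ maps the spectral subspace of $K$ for $[0,E]$ into that for $(-\infty,E-3/4]$ [BR, Section 3.2.3]. In particular, $\pi(\ell_u)\Omega=0$. The ground state is therefore unique and pure.

Every vector with spectral support in $[0,3/4)$ is also annihilated by all $\pi(\ell_u)$. By (6.4), such a vector is a multiple of $\Omega$. Hence the gap is at least $3/4$.

**The linear bound.** Define $Z,Y:\mathcal H\to\ell^2(\widehat\Gamma)$ by

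$$
(Z\xi)_u=\langle\Omega,\pi(\gamma_u)\xi\rangle,\qquad(Y\xi)_u=\langle\Omega,\pi(B_u)\xi\rangle .
$$

To bound these maps, apply $\|B\|^2\le\|\{B^*,B\}\|$ to finite linear combinations of the $\gamma_u$ and of the $B_u$. The first case gives $\|Z\|\le\sqrt2$. In the second case, $B_u^*=-B_u$, and odd terms with disjoint supports anticommute. The Schur test gives

$$
\|Y\|^2\le\sup_u\sum_v\|\{B_u,B_v\}\|\le\sup_x\sum_{X\ni x}\ \sum_{X'\cap X\ne\varnothing}16r|X'|\,\|V(X)\|\,\|V(X')\|\le16r\|V\|_{0;1}^2 .
$$

Moreover, $K\pi(\gamma_u)\Omega=\pi(\delta_{\Phi_\lambda}(\gamma_u))\Omega$. With (2.2), this implies

$$
ZK=hZ-\lambda Y\qquad\text{on }\operatorname{Dom}K. \tag{6.5}
$$

Let $E\in\operatorname{spec}K\cap[3/4,1)$ and $0<\eta\le1/4$. Choose a unit vector $\phi$ with spectral support in $[E-\eta,E+\eta]$. Then $\phi\perp\Omega$. Each $\pi(\ell_u)\phi$ has spectral support in $[0,1/2]$, so it is a multiple of $\Omega$. Explicitly,

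$$
\pi(\ell_u)\phi=(Z\psi)_u\,\Omega,\qquad\psi=\hat f(K)\phi,\qquad\|\psi\|\le1 .
$$

Thus (6.4) gives $\|Z\psi\|\ge1$. The distance from $E$ to $\operatorname{spec}h$ is at least $1-E$, so (6.5) yields

$$
1-E\le\|(h-E)Z\psi\|=\|Z(K-E)\psi+\lambda Y\psi\|\le\sqrt2\,\eta+4\sqrt r\,|\lambda|\,\|V\|_{0;1}.
$$

Letting $\eta\to0$ completes the proof. $\square$

## 7 The spectral flow

We return to the algebra $\mathcal A$ and its labels.

### 7.1 A second-order propagation bound

For even $B$ and arbitrary $A$, put

$$
N_u(B,A)=\|[\partial_uB,A]\|,\qquad|B|_\infty=\sup_uD_u(B).
$$

For an interaction $\Phi$, define

$$
\tilde J^\Phi_{uv}=12\sum_{X:\ u,v\in\widehat X}|\widehat X|\,\|\Phi(X)\|,\qquad\text{so that}\quad\|\tilde J^\Phi\|_{[p]}\le48r^2\|\Phi\|_{p;2}.
$$

**Proposition 7.1.** *Let $J,\kappa,G_t$ be as in (4.4), and let $\tilde J\ge0$ with $\|\tilde J\|_{[p]}<\infty$. There are matrices $T_t=T_{-t}\ge0$, depending only on $J,\tilde J,\kappa$, such that*

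$$
\|T_t\|_{[p]}\le\big(1+\|\tilde J\|_{[p]}/\kappa\big)\exp\big(C(1+\kappa|t|)^\sigma\big),
$$

*where $C$ depends only on $p,\nu,C_\Gamma,r$. If $J^\Phi\le J$ and $\tilde J^\Phi\le\tilde J$, then $\alpha=\tau_t^\Phi$, $G=G_t$ and $T=T_t$ satisfy*

$$
N(\alpha(B),\alpha(A))\le G\,N(B,A)+|B|_\infty\,T\,D(A) \tag{7.1}
$$

*for all even $B$ and all $A$.*

*Proof.* Let $S$ be a finite set of labels. Let $\mathcal E$ be a convex combination of automorphisms $\rho=\prod_{w\in S'}\rho_w$ with $S'\subset S$. For even $Y$, we have $\|[\rho Y,A]\|=\|[Y,\rho A]\|$ and $\|A-\rho A\|\le2D_S(A)$. Hence

$$
\|[\mathcal EY,A]\|\le\|[Y,A]\|+4\|Y\|D_S(A). \tag{7.2}
$$

By (4.1) and (7.2), the element $B'=B-\mathbb E_SB$ satisfies

$$
\|B'\|\le|S|\,|B|_\infty,\qquad\|[\mathcal EB',A]\|\le\sum_{v\in S}N_v(B,A)+4|S|\,|B|_\infty D_S(A). \tag{7.3}
$$

**Short times.** Let $\kappa|t|\le1$. It suffices to treat the finite-volume Hamiltonians $H=\sum_{X\subset\Lambda}\Phi(X)$, since the left side of (7.1) converges as $\Lambda\nearrow\Gamma$. Write $A_t$ and $B_t$ for the evolved operators. By (4.3) and the Jacobi identity,

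$$
\frac d{dt}[\partial_uB_t,A_t]=i\big[H,[\partial_uB_t,A_t]\big]+i\sum_{X\subset\Lambda:\ u\in\widehat X}\big[[\partial_u\Phi(X),\rho_uB_t],A_t\big].
$$

The first term generates an isometric evolution.

In the term indexed by $X$, put $Y=\partial_u\Phi(X)$ and $S=\widehat X$. Since $Y$ commutes with $\mathbb E_SB_t$, we may replace $B_t$ by $B_t'=B_t-\mathbb E_SB_t$. The Jacobi identity, (4.2) and (7.3) bound this term by

$$
2\|Y\|\,\|[\rho_uB_t',A_t]\|+2\|B_t'\|\,\|[Y,A_t]\|\le\|\Phi(X)\|\Big(2\sum_{v\in S}N_v(B_t,A_t)+12|S|\,|B_t|_\infty D_S(A_t)\Big).
$$

We also have $|B_t|_\infty\le e|B|_\infty$ and $D(A_t)\le e^{|t|J}D(A)$. Iterating the resulting integral inequality in $\ell^\infty$ gives (7.1) with

$$
G_t=e^{|t|J},\qquad T_t=e\int_0^{|t|}e^{(|t|-s)J}\,\tilde J\,e^{sJ}\,ds,\qquad\|T_t\|_{[p]}\le e^2\|\tilde J\|_{[p]}/\kappa .
$$

**Truncation.** Suppose that $G$ is an influence matrix for $\alpha$ and that $(G,T)$ satisfies (7.1). We claim that $(\overline G,T^\sharp)$ satisfies (7.1) as well, where

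$$
T^\sharp=T+6\|G\|_{[0]}\,G .
$$

Fix $u$, let $S=\{v:G_{uv}>1\}$, and write $B=\mathbb E_SB+B'$. For the first part, (7.1) and (7.2) give

$$
N_u(\alpha(\mathbb E_SB),\alpha(A))\le\sum_{v\notin S}G_{uv}\big(N_v(B,A)+4|B|_\infty D_S(A)\big)+|B|_\infty(TD(A))_u .
$$

For the second part, use $\partial_u=\frac12(\mathrm{id}-\rho_u)$ and apply (7.2) with the set $\{u\}$. Together with (7.3), this gives

$$
\begin{aligned}
N_u(\alpha(B'),\alpha(A))&\le\|[B',A]\|+2\|B'\|\,D_u(\alpha(A))\\
&\le\sum_{v\in S}N_v(B,A)+|S|\,|B|_\infty\big(4D_S(A)+2(GD(A))_u\big).
\end{aligned}
$$

Finally, $D_S(A)\le(GD(A))_u$ and $|S|+\sum_{v\notin S}G_{uv}\le\|G\|_{[0]}$. Adding the two estimates proves the claim.

**Doubling.** We have $|\alpha(B)|_\infty\le\|\overline G\|_{[0]}|B|_\infty$. Applying the truncated bound twice shows that $\alpha^2$ satisfies (7.1) with the pair

$$
\big(\overline G^{\,2},\ \ \overline G\,T^\sharp+\|\overline G\|_{[0]}\,T^\sharp\,\overline G\big).
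$$

This defines $T_t$ recursively for $\kappa|t|>1$.

Let $y_k$ be the supremum of $1+\|T_t\|_{[p]}$ over $\kappa|t|\le2^k$. With $x_k$ as in (4.6), the recursion gives $y_{k+1}\le14x_k^4\,y_k$. Hence

$$
\log(y_k/y_0)\le\sum_{j<k}\log(14x_j^4)\le C\,2^{k\sigma}.\qquad\square
$$

### 7.2 Proof of Theorem 3.2

Choose finite sets $\Lambda_n\nearrow\Gamma$. Let $V_n$ denote both the restriction of $V$ to $\Lambda_n$ and the bounded operator $\sum_{X\subset\Lambda_n}V(X)$. For $\lambda\in I_*$, Theorem 3.1 applies to $\Phi_h+\lambda V_n$. Write $\omega_{n,\lambda}$ for its ground state and $\tau^{n,\lambda}$ for its dynamics.

The matrices $G_t$ obtained from (6.1), now formed on $\widehat\Gamma$, are influence matrices for all these dynamics. Every weak\* limit point of $(\omega_{n,\lambda})_n$ is a ground state of $\Phi_\lambda$. By uniqueness,

$$
\omega_{n,\lambda}\to\omega_\lambda\qquad\text{pointwise.} \tag{7.4}
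$$

**The cutoff flow.** Define

$$
S_{n,\lambda}=\int W(t)\,\tau^{n,\lambda}_t(V_n)\,dt .
$$

This operator is even and self-adjoint. It is norm-continuous in $\lambda$, since $\|\tau_t^{n,\lambda}-\tau_t^{n,\lambda'}\|\le2|t||\lambda-\lambda'|\|V_n\|$. Let $\beta^n$ be the inner cocycle that it generates.

In the irreducible GNS representation $\pi_0$ of $\omega_0$, with GNS Hamiltonian $K_0$, the dynamics $\tau^{n,\lambda}$ is implemented by $K_{n,\lambda}=K_0+\lambda\pi_0(V_n)$. Consider the set of $\lambda\in I_*$ for which the bottom $E$ of its spectrum is a simple eigenvalue with gap greater than $1/2$. This set contains zero.

For $\lambda$ in this set, the eigenvector is cyclic and defines a ground state. Thus $K_{n,\lambda}-E$ is the GNS Hamiltonian of $\omega_{n,\lambda}$, and its gap is at least $3/4$ by Theorem 3.1. By the min–max principle, the set then contains all $\lambda'\in I_*$ with $|\lambda-\lambda'|\|V_n\|\le1/10$. It is therefore equal to $I_*$.

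Let $\mathsf P$ be the ground-state projection of $K_{n,\lambda}$. First-order perturbation theory and the definition of $W$ give

$$
\mathsf P^\perp(\partial_\lambda\mathsf P)\mathsf P=-(K_{n,\lambda}-E)^{-1}\mathsf P^\perp\pi_0(V_n)\mathsf P=-i\,\mathsf P^\perp\pi_0(S_{n,\lambda})\mathsf P .
$$

The diagonal blocks of $\partial_\lambda\mathsf P$ vanish, so $\partial_\lambda\mathsf P=-i[\pi_0(S_{n,\lambda}),\mathsf P]$, as in [BMNS]. Consequently,

$$
\omega_{n,\lambda}=\omega_0\circ\beta^n_{0,\lambda},\qquad\omega_{n,\lambda}(A)=\omega_0(A)+i\int_0^\lambda\omega_{n,s}([S_{n,s},A])\,ds. \tag{7.5}
$$

**Part (a).** By (4.2),

$$
\|[\tau^{n,\lambda}_t(V(X)),A]\|\le2\|V(X)\|\sum_{u\in\widehat X}(G_tD(A))_u ,
$$

and the same bound holds for $\tau^\lambda_t$. Summing over $X$ and integrating against $|W(t)|$ gives

$$
\|[S_{n,\lambda},A]\|\le C\,\|V\|_{0;0}\,|||A|||. \tag{7.6}
$$

It also gives the absolute convergence of the series $\mathcal L_\lambda(A)$.

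By (A.2), $\tau^{n,\lambda}_t(V(X))$ converges to $\tau^\lambda_t(V(X))$, and the latter is continuous in $\lambda$. Dominated convergence shows that $[S_{n,\lambda},A]\to\mathcal L_\lambda(A)$ for local $A$, and that $\mathcal L_\lambda(A)$ is norm-continuous in $\lambda$. Using (7.4), we pass to the limit in (7.5):

$$
\omega_\lambda(A)=\omega_0(A)+i\int_0^\lambda\omega_s(\mathcal L_s(A))\,ds .
$$

The integrand is bounded, so $\omega_\lambda$ is weak\* continuous in $\lambda$. The integrand is then continuous, which proves (a).

**Part (b).** Apply Proposition 7.1 with $\tilde J=\tilde J^{\Phi_h}+\tilde J^V/\|V\|_{p;1}$, to $B=V_n$ and to $\tau^{n,\lambda}_{-t}(A)$ in place of $A$. We have $|V_n|_\infty\le\|V\|_{0;0}$, and (4.2) gives $N(V_n,A')\le J^VD(A')$ for every $A'$. Therefore

$$
\|[\partial_uS_{n,\lambda},A]\|\le(\Xi\,D(A))_u,\qquad\Xi=\int|W(t)|\,\big(G_tJ^V+\|V\|_{0;0}\,T_t\big)\,G_t\,dt. \tag{7.7}
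$$

The matrix $\Xi$ is independent of $n$ and $\lambda$. Since $\theta>\sigma$ and $\|V\|_{0;0}\le\|V\|_{p;1}\le\|V\|_{p;2}$, Propositions 4.2 and 7.1 give

$$
\|\Xi\|_{[p]}\le C\,\|V\|_{p;2}.
$$

The bounds (7.6) and (7.7), together with the convergence in part (a), verify the hypotheses of Lemma A.1. Thus $\beta^n$ converges to a cocycle $\beta$ with generator $\mathcal L_\lambda$ and influence matrix $e^{|\lambda-\lambda'|\Xi}$.

Equations (7.4) and (7.5) give $\omega_\lambda=\omega_0\circ\beta_{0,\lambda}$. Finally, (4.7) with $e^{|\lambda-\lambda'|\Xi}-\mathbf 1$ in place of $G$ proves (3.1). $\square$

## Appendix A Limits of inner dynamics

We adapt the standard construction of particle systems [L, Chapter I]. Let $\mathcal D=\{A:|||A|||<\infty\}$. For a finite set $F$ of labels, put $A_F=\mathbb E_{\widehat\Gamma\setminus F}A$.

Suppose that $D(A)\le a$ with $a\in\ell^1$, and put $a(F^c)=\sum_{v\notin F}a_v$. By (4.1),

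$$
\|A-A_F\|\le a(F^c),\qquad|||A-A_F|||\le\sum_u\min\{2a_u,\ a(F^c)\}. \tag{A.1}
$$

Both bounds depend only on $a$, and both tend to zero as $F\nearrow\widehat\Gamma$.

**Lemma A.1.** *Let $s\mapsto H_n(s)$ be norm-continuous paths of even self-adjoint elements on a compact interval. Let $\alpha^n$ be the inner cocycles defined by $\alpha^n_{s,s}=\mathrm{id}$ and $\partial_t\alpha^n_{s,t}(A)=i\alpha^n_{s,t}([H_n(t),A])$. Suppose that there are a constant $c$ and a matrix $\Xi\ge0$ with $\|\Xi\|_{[0]}<\infty$ such that*

$$
\|[H_n(s),A]\|\le c\,|||A|||,\qquad\|[\partial_uH_n(s),A]\|\le(\Xi\,D(A))_u
$$

*for all $n,s,u,A$. Suppose also that $[H_n(s),A]$ converges for each $s$ and each local $A$.*

*Then $\mathcal L_s(A)=\lim_n[H_n(s),A]$ exists for all $A\in\mathcal D$. The cocycles $\alpha^n$ converge pointwise in norm, uniformly in $s,t$, to a strongly continuous cocycle $\alpha$ of parity-preserving automorphisms. Both $\alpha^n_{s,t}$ and $\alpha_{s,t}$ have the influence matrix $e^{|t-s|\Xi}$, and*

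$$
\alpha_{s,t}(A)=A+i\int_s^t\alpha_{s,s'}(\mathcal L_{s'}(A))\,ds'\qquad(A\in\mathcal D).
$$

*Proof.* The limit $\mathcal L_s(A)$ exists on $\mathcal D$ by (A.1) and the first hypothesis.

The operator $A_s=\alpha^n_{s,t}(A)$ solves $\frac d{ds}A_s=-i[H_n(s),A_s]$. Apply (4.3). Its first term generates an isometric evolution, and $D(\rho_uA_s)=D(A_s)$. Hence

$$
D(A_s)\le D(A)+\Big|\int_s^t\Xi\,D(A_{s'})\,ds'\Big| .
$$

Iteration in $\ell^\infty$ gives the influence matrix.

For $A\in\mathcal D$, it follows that all vectors $D(\alpha^m_{s,t}(A))$ are bounded by one sequence $a\in\ell^1$. We have

$$
\|\alpha^n_{s,t}(A)-\alpha^m_{s,t}(A)\|\le\Big|\int_s^t\big\|[H_n(s')-H_m(s'),\alpha^m_{s',t}(A)]\big\|\,ds'\Big| .
$$

Replace $\alpha^m_{s',t}(A)$ by $(\alpha^m_{s',t}(A))_F$. By (A.1), the error is uniformly small for large $F$. On the finite-dimensional algebra generated by the labels in $F$, the maps $[H_n(s')-H_m(s'),\,\cdot\,]$ are uniformly bounded and tend to zero in norm for each $s'$. Dominated convergence gives the uniform Cauchy property on $\mathcal D$, and density extends it to $\mathcal A$.

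The cocycle law, the influence bound and the integral equation pass to the limit. The cocycle law shows that the limit maps are invertible. $\square$

For an interaction with $\|\Phi\|_{0;1}<\infty$, take $H_n=\sum_{X\subset\Lambda_n}\Phi(X)$. By (4.2), the lemma applies with $c=2\|\Phi\|_{0;0}$ and $\Xi=J^\Phi$. It gives the dynamics $\tau^\Phi$, whose generator equals $i\delta_\Phi$ on $\mathcal D$.

The space $\mathcal D$ is dense and invariant, so it is a core [BR, Corollary 3.1.7]. By (A.1), $\mathcal A_{\rm loc}$ is a core as well.

For two such interactions and $A\in\mathcal D$, differentiating $s\mapsto\tau^\Phi_s\tau^\Psi_{t-s}(A)$ gives

$$
\tau^\Phi_t(A)-\tau^\Psi_t(A)=i\int_0^t\tau^\Phi_s\big(\delta_{\Phi-\Psi}(\tau^\Psi_{t-s}(A))\big)\,ds. \tag{A.2}
$$

By (4.2) and dominated convergence, the right side tends to zero for fixed $\Psi$ if $\Phi-\Psi\to0$ termwise with a common summable majorant.
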